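\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{corIntr}[thmIntr]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\ocT}{\overline{\mathcal T}}
\newcommand{\ds}{\delta^{\mathrm s}}
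\DeclareMathOperator{\dv}{div}

\title{The Kodaira dimension of the theta-null divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curves of genus $g$ with a vanishing theta-null form an irreducible divisor $\cT_g$ in $\cM_g$. We prove that $\cT_g$ is of general type for $g\geq13$ and uniruled for $g=10,11$. Together with the known cases, this determines its Kodaira dimension in every genus except $12$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS_g^+$ and $\cS_g^-$ be the moduli spaces of pairs $(C,\theta)$, where $C$ is a smooth complex curve of genus $g\geq 3$ and $\theta$ is an even, respectively odd, theta-characteristic. Sorting these pairs by the number of sections of $\theta$, one finds three basic moduli spaces. The values $h^0(C,\theta)=0$ and $1$ give dense open subsets of $\cS_g^+$ and $\cS_g^-$. The value $2$ gives a dense open subset of the \emph{theta-null divisor}
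\[
\Theta_{null}=\{(C,\theta)\in\cS_g^+\mid H^0(C,\theta)\neq0\}.
\]
Teixidor \cite{te1,te2} showed that $\Theta_{null}$ maps birationally onto an irreducible divisor $\cT_g\subset\cM_g$, and computed the class of its closure.

The Kodaira dimension of the first two spaces is known in every genus. By work of Farkas and Verra \cite{fa,fv1,fv2}, which uses Ludwig's description of the singularities \cite{lu}, the space $\cS_g^+$ is of general type exactly for $g\geq9$, while $\cS_g^-$ is uniruled for $g\leq11$ and of general type for $g\geq12$. As for the third one, it is uniruled for $g\leq9$ by \cite{fv1}. To the best of our knowledge, its Kodaira dimension was not known for any larger $g$.

\begin{thmIntr}\label{A}
The variety $\cT_g$ is of general type for every $g\geq13$.
\end{thmIntr}

The numerical part of the proof is modelled on \cite{fv2}. There one uses the divisor of odd theta-characteristics with non-reduced support; here we use the divisor along which the pencil $|\theta|$ has a base point. The main difficulty lies elsewhere. The closure of $\Theta_{null}$ is a singular hypersurface in a space with quotient singularities, so the forms obtained by adjunction need not extend to a resolution. We do not attempt to describe these singularities. We work instead on an arbitrary smooth model, where the poles are measured by the vanishing of the Wronskian of the pencil, and we bound the Wronskian in terms of the resultant. What remains is a strengthening of the Reid--Tai estimates of \cite{hm} and \cite{lu}.

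The bound in Theorem~\ref{A} cannot be lowered by more than one:

\begin{thmIntr}\label{B}
The varieties $\cT_{10}$ and $\cT_{11}$ are uniruled.
\end{thmIntr}

The proof uses K3 surfaces of genus $11$, as in \cite{fv2}, together with Lazarsfeld's vector bundles \cite{la}. We are not able to decide the case $g=12$.

Theorem~\ref{A} also applies to strata of abelian differentials, many of which are of general type in large genus \cite{ccm,bcm}. The even component of the projectivized stratum with $g-1$ double zeros \cite{kz} is never of general type, because it is swept out by the pencils $|\theta|$. It turns out that no other rational curves cover it.

\begin{corIntr}\label{C}
For $g\geq13$, the maximal rationally connected quotient of $\bP\mathcal H_g(2,\dots,2)^{\mathrm{even}}$ is $\cT_g$. In particular, this component is uniruled but not rationally connected.
\end{corIntr}

\textbf{Structure of the paper.} Section~\ref{sec:prelim} collects the known facts about $\cT_g$ and fixes the notation. The two local estimates are proved in Sections~\ref{sec:res} and~\ref{sec:aut}: the first concerns degenerating pencils, and the second automorphisms of stable curves. They are combined in Section~\ref{sec:13} to prove Theorem~\ref{A} and Corollary~\ref{C}. Section~\ref{sec:K3}, which is independent of Sections~\ref{sec:res}--\ref{sec:13}, contains the proof of Theorem~\ref{B}.

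\section{Preliminaries}\label{sec:prelim}

Divisor classes on $\ocM_g$ are taken on the stack, with rational coefficients, and $\kappa=12\lambda-\delta$. We write $D\succeq D'$ if $D-D'$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor.

\subsection{Curves with a vanishing theta-null}

\begin{thm}\label{known}
Let $g\geq4$.
\begin{enumerate}[\rm(1)]
\item {\rm(\cite[Theorem 2.16]{te1})} A general $C\in\cT_g$ has a unique even effective theta-characteristic $\theta$. It satisfies $h^0(C,\theta)=2$, and $|\theta|$ has no base points.
\item {\rm(\cite{na})} If $s,t$ is a basis of $H^0(C,\theta)$, the conormal line of $\cT_g$ at such a point is spanned by the Wronskian $w=s^2\,d(t/s)\in H^0(C,\omega_C^2)$.
\item {\rm(\cite{te2})} The divisor $\cT_g$ is irreducible, and
\[
[\ocT_g]=2^{g-3}\Big((2^g+1)\lambda-2^{g-3}\delta_0-\sum_{i\geq1}(2^i-1)(2^{g-i}-1)\delta_i\Big).
\]
\end{enumerate}
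\end{thm}

\begin{lem}\label{slope}
For $g\geq13$, the class $\frac{48}{7}\lambda-\delta_0-5\sum_{i\geq1}\delta_i$ is represented by an effective $\bQ$-divisor whose support does not contain $\cT_g$.
\end{lem}
\begin{proof}
We use the two divisors of Eisenbud and Harris \cite[Theorems 1 and 2]{eh}. If $g+1$ is composite, the Brill--Noether divisor has class proportional to
\[
(g+3)\lambda-\tfrac{g+1}{6}\delta_0-\textstyle\sum_{i\geq 1} i(g-i)\delta_i.
\]
Otherwise $g=2k-2$ with $k\geq9$, and the Petri divisor has class proportional to $(6k^2+k-6)\lambda-\sum f_i\delta_i$, where $f_0=k(k-1)$, $f_1=(2k-3)(3k-2)$ and $f_i\geq f_2=3(k-2)(4k-3)$ for $i\geq2$. In both cases we obtain an effective class $p\lambda-\delta_0-\sum_{i\geq1}p_i\delta_i$ with
\begin{equation}\label{eq:slope}
p\leq\tfrac{48}{7},\qquad p_1\geq5,\qquad p_i\geq8\quad(i\geq2).
\end{equation}
The class of $\ocT_g$, normalized in the same way, has coefficients $q>8$, $q_1<4$ and $q_i<8$. Suppose that our divisor contains it with coefficient $m$. The coefficient of $\lambda$ in an effective class is non-negative, so $m\leq p/q<1$. Removing this component and dividing by $1-m$ preserves \eqref{eq:slope}. We conclude by adding boundary divisors and a multiple of the semiample class $\lambda$.
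\end{proof}

\subsection{Spin curves over a smooth model}\label{sub:model}

From here to the end of Section~\ref{sec:13} we assume $g\geq13$. Let $Y\to\ocT_g$ be a projective resolution of the coarse space. A general curve of $\cT_g$ has no automorphisms, so there is a generic curve $C$ over $\mathbb C(Y)$. The stack of spin curves \cite{co} is proper. Hence there are a finite Galois cover $\pi:Y'\to Y$ with $Y'$ normal, and a smooth open subset $B\subset Y'$ with complement of codimension at least $2$, such that $(C,\theta)$ extends to a family of spin curves $f:\mathcal C\to B$.

Recall that a fiber of $f$ is obtained from a stable curve by inserting a rational curve at some of its nodes. We call these nodes \emph{exceptional}; they include all separating nodes. The line bundle $\theta$ has degree $1$ on the inserted curves, and there is a map $\theta^2\to\omega_f$ which is an isomorphism away from them. On $B$ we write
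\[
\delta=\delta'+\delta'',
\]
where $\delta''$ is the contribution of the exceptional nodes. The contribution of the separating nodes is denoted by $\ds$. Removing a subset of codimension $2$, we may assume that $\cU=f_*\theta$ is locally free of rank $2$. We put $u=-c_1(\cU)$.

\subsection{Local notation}\label{sub:local}

Let $E\subset B$ be a prime divisor, let $r=r_E$ be the ramification index of $\pi$ along $E$, and put $v=\operatorname{ord}_E/r$. For a divisor $D$ on $B$, we denote by $D_E$ its coefficient along $E$ \emph{divided by $r$}. Orders of vanishing and intersection numbers over $E$ are normalized in the same way.

Let $R=k[[z]]$ be the completed strict henselization of $\cO_{B,E}$, and let $X$ be the special fiber of the stable model over $R$. The inertia group is generated by an element $\sigma$ with $\sigma z=e^{2\pi i/r}z$. Since $C$ is defined over $\mathbb C(Y)$, this element acts on the stable model and induces an automorphism of $X$, possibly trivial. A node with local equation $xy=z^n$ has \emph{length} $n/r$, so that $\delta_E$ is the sum of the lengths of the nodes. Choosing $x,y$ to be eigenfunctions, one sees that
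\begin{equation}\label{eq:length}
\text{if $\sigma^l$ is the identity on both branches of a node, its length lies in $\tfrac1l\bZ$.}
\end{equation}

Let $\cX$ be the minimal resolution of the stable model. Over a node $xy=z^n$ it contains a chain $A_0,\dots,A_n$, whose ends are components of $X$ and whose other members are $(-2)$-curves. If the node is exceptional, then $n$ is even and $A_{n/2}$ is the inserted curve. On $\cX$ we have
\begin{equation}\label{eq:G}
\theta^2=\omega(-G),\qquad \omega\cdot G=0,\qquad G^2=-\delta''_E,
\end{equation}
where $G$ is the sum, over the exceptional nodes, of the divisors $\sum_i\min(i,n-i)A_i$. We regard the square of a section $s$ of $\theta$ as a section of $\omega$, so that $\dv(s^2)=2\dv(s)+G$.

\section{The Wronskian and the resultant}\label{sec:res}

\begin{lem}\label{u}
On $B$ one has $\frac14\lambda-\frac1{16}\delta'\succeq u$.
\end{lem}
\begin{proof}
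We first show that the inclusion $\cU\subset f_*(\omega_f\otimes\theta^{-1})$ is an equality. Let $s$ be a section of the second sheaf over $R$. Then $s^2$ is regular along the components of $X$, hence on all of $\cX$. Consider its multiplicities along the chain over an exceptional node. They are non-negative, and they form a concave sequence because $\omega$ has degree $0$ on the $(-2)$-curves. Their successive differences are odd, since $\dv(s^2)\equiv G$ modulo $2$. Therefore $\dv(s^2)\geq G$, that is, $s$ is a regular section of $\theta$.

By duality, $R^1f_*\theta$ is then $\cU^\vee$ modulo torsion in codimension one, and so $-2u\succeq c_1(Rf_*\theta)$. By Riemann--Roch and \eqref{eq:G},
\[
c_1(Rf_*\theta)=\lambda-\tfrac18(\kappa+\delta'')=-\tfrac12\lambda+\tfrac18\delta'.\qedhere
\]
\end{proof}

A local basis $s,t$ of $\cU$ has no common zero on the generic fiber. It therefore defines a non-zero rational section $\langle s,t\rangle$ of the Deligne pairing $\langle\theta,\theta\rangle$ (see \cite{de}), which we call the \emph{resultant}. A change of basis multiplies it by the $(g-1)$-th power of the determinant. Its divisor $\cB$ is thus well defined on $B$, and
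\begin{equation}\label{eq:B}
\cB\sim(g-1)u+\tfrac14(\kappa-\delta'').
\end{equation}

Now fix $E$, and put $b=\cB_E$. For any basis $s,t$ of $\cU\otimes R$ we have, on $\cX$,
\begin{equation}\label{eq:b}
\dv(s)\cdot\dv(t)=b,\qquad \dv(s^2)\cdot\dv(t^2)=4b+\delta''_E.
\end{equation}
Given a component $A$ of $X$, let $g_A$ be its geometric genus, let $d_A=\deg(\omega_X|_A)$, and let $\mu_A$ be the order along $A$ of the Wronskian $w$ of such a basis.

\begin{prop}\label{wronskian}
We have $b\geq0$, and:
\begin{enumerate}[\rm(1)]
\item\label{w1} $(g-1)\min_A\mu_A\leq 2b+\frac12\delta''_E$.
\item\label{w2} $d_A\,\mu_A\leq3b+\frac12\delta''_E$ for every $A$.
\item\label{w3} If $X$ has no rational component, then $(g_A-1)\mu_A\leq2b$ for every $A$.
\end{enumerate}
\end{prop}
\begin{proof}
The statements are homogeneous, so we ignore the normalizing factor $r$. Note that an effective horizontal divisor meets non-negatively any effective divisor having no component in common with it.

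Let $m_A$ be the least order along $A$ of an element of $\cU\otimes R$. For a general basis $s,t$, both sections have the least possible order along each vertical curve of $\cX$. Hence $\dv(s^2)=H+V$ and $\dv(t^2)=H'+V$ have the same vertical part $V$, and
\[
4b+\delta''_E=H\cdot H'+2\,\omega\cdot V-V^2.
\]
The number $-V^2$ is the sum, over the nodes of the special fiber of $\cX$, of the squared difference of the two adjacent multiplicities of $V$. These differences are odd over the exceptional nodes, so $-V^2\geq\delta''_E$. It follows that
\begin{equation}\label{eq:m}
b\geq\textstyle\sum_A d_Am_A\geq0.
\end{equation}

Next fix $A$. Choose $s$ of order $m_A$ along $A$, and complete it to a basis by a section $t$ whose order $m'_A\geq m_A$ is as large as possible. By maximality, $z^{m_A-m'_A}\,t/s$ is not constant on $A$. Its differential is then non-zero on $A$, and $\mu_A=m_A+m'_A$. Keeping only the vertical part of $\dv(t^2)$ in \eqref{eq:b}, we get $4b+\delta''_E\geq2d_Am'_A$. Together with \eqref{eq:m}, this gives \eqref{w2}.

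If $X$ has no rational component, then $\theta$ has non-negative degree on every vertical curve, and degree at least $g_A-1$ on $A$. Keeping only the vertical part of $\dv(t)$ in \eqref{eq:b}, we get $b\geq(g_A-1)m'_A$. This gives \eqref{w3}.

For \eqref{w1}, start from any basis $s_0,t$. After a finite extension of $R$, there is a semistable model $\cX'$, dominating the stable model, on which $\phi=s_0/t$ is a morphism to $\bP^1$. For general $\xi\in k$, this morphism is \'etale at the points of the special fiber lying over $\xi$. The $g-1$ zeros $p$ of $s=s_0-\xi t$ specialize to such points, so $d\phi$ generates $\omega_{\cX'}$ along them. Let $v_p$ be the valuation of the value at $p$, measured with the dualizing sheaf of the stable model. Local sections of that sheaf pull back to regular sections of $\omega_{\cX'}$, and hence $v_p(d\phi)\leq0$. Since $w=\pm t^2d\phi$, we obtain
\[
v_p(t^2)\geq v_p(w)\geq\min_A\mu_A.
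\]
Keeping only the horizontal part of $\dv(s^2)$ in \eqref{eq:b} gives $4b+\delta''_E\geq2\sum_pv_p(t^2)$, and \eqref{w1} follows.
\end{proof}

\section{Automorphisms of stable curves}\label{sec:aut}

The \emph{age} of a linear map of finite order with eigenvalues $e^{2\pi i\alpha_j}$, $0\leq\alpha_j<1$, is $\sum\alpha_j$. We keep the notation of Section~\ref{sub:local}, and denote by $a$ the age of $\sigma$ on $H^0(X,\omega_X^2)$.

For a component $A$ with normalization $\widetilde A$, let $D_A\subset\widetilde A$ be the preimage of the nodes, and put $V_A=H^0(\widetilde A,\omega_{\widetilde A}^2(D_A))$. Taking residues shows that $H^0(X,\omega_X^2)$ is the sum of $\bigoplus_A V_A$ and the permutation representation on the nodes. An orbit of $l$ nodes contributes $\frac{l-1}2$ to $a$. An orbit of $l$ components contributes at least $\frac{l-1}2\dim V_A$.

We call a component \emph{fixed} if $\sigma$ is the identity on it. The connected components of the union of all other components are the \emph{moving parts} of $X$. For a moving part $Z$, let $h_Z$ be its arithmetic genus and $n_Z$ the number of points where it meets the rest of $X$. These points are fixed by $\sigma$, so $Z$ is invariant. Moreover $h_Z\geq1$, because stable pointed curves of genus $0$ have no automorphisms. If $n_Z=0$, then $Z=X$.

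\begin{lem}\label{trace}
One has $a\geq\frac25\sum_Z(h_Z+n_Z-2)$.
\end{lem}
\begin{proof}
Since $\alpha\geq\frac15(1-\cos2\pi\alpha)$ for $0\leq\alpha<1$, the age of a representation is at least $\frac15(\dim-\operatorname{Re}\operatorname{tr})$. Fix a moving part $Z$, and write $h=h_Z$ and $n=n_Z$. Its components and its internal nodes give a summand $V_Z$ of dimension $3h-3+n$. It suffices to show that $\operatorname{Re}\operatorname{tr}(\sigma|V_Z)\leq h+1-n$.

Suppose that $Z$ has $c_0$ invariant components and $F$ fixed points which are smooth on $X$. Among its internal nodes, let $e_+$ be fixed together with their branches, and let $e_-$ be fixed with their branches exchanged. We apply the holomorphic Lefschetz formula to the invariant components. A fixed point with multiplier $\zeta$ contributes $\zeta/(1-\zeta)$ if it lies in $D_A$, and $\zeta^2/(1-\zeta)$ otherwise. The real parts are $-\frac12$ and at most $\frac12$, respectively. Thus
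\[
\operatorname{Re}\operatorname{tr}(\sigma|V_Z)\leq\tfrac12F-\tfrac12(n+2e_+)+e_++e_-=\tfrac12(F+n+2e_-)-n.
\]
The topological Lefschetz formula, applied to the normalization of $Z$ and to its dual graph, gives
\[
F+n+2e_+\leq2c_0+2\textstyle\sum_{A\subset Z}g_A,\qquad c_0-e_++e_-\leq1+h-\sum_{A\subset Z}g_A.
\]
Hence $F+n+2e_-\leq2h+2$, as required.
\end{proof}

The next lemma follows the pattern of the analysis in \cite[\S1]{hm}. We use the following result from there: on a smooth curve of genus at least $2$, an automorphism of order at least $3$ has age at least $1$ on the quadratic differentials.

\begin{lem}\label{small}
Assume that $a<1$, and let $A$ be a component on which $\sigma^2$ is not the identity. Then $A$ is an invariant smooth elliptic curve, and one of the following holds:
\begin{enumerate}[\rm(I)]
\item $A$ meets the rest of $X$ in one point, and $V_A$ has age at least $\frac13$.
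\item $A$ meets the rest of $X$ in two points, $\sigma|_A$ has order $4$, and $V_A$ has age at least $\frac34$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{trace}, $X$ has a fixed component. Since $a<1$, there is at most one non-trivial orbit of nodes, and it has two elements. In particular, an orbit of branches has $1$, $2$ or $4$ elements.

Suppose that $A$ is not invariant. Some node joins $A$ to a component outside its orbit. This node is moved, so the orbit of $A$ has two elements and $\sigma^2$ fixes all the branches on $A$. Then $a\geq\frac12+\frac12\dim V_A$ forces $A$ to be rational with three branches. Hence $\sigma^2$ is the identity on $A$, a contradiction.

So $\sigma$ acts on $\widetilde A$ with some order $l\geq3$, and $g_A\leq1$ by the quoted result. If $g_A=0$, then $D_A$ contains a free orbit. Thus $l=4$, and this orbit forms two nodes of $A$ which are exchanged. Since $A\neq X$, we may assume that $D_A$ contains the zeros of $x(x^4-1)$ and that $\sigma$ multiplies $x$ by $\pm i$. The forms $x^jdx^2/(x(x^4-1))$ for $j=0,1$ contribute at least $\frac34$ to $a$, and the two nodes contribute $\frac12$. This is again a contradiction.

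Therefore $g_A=1$. Let $\chi$ be the character of $\sigma$ on $H^0(\omega_{\widetilde A})$, and let $P$ be the permutation representation on $D_A$ with one trivial summand removed. Then
\[
V_A\cong\chi^2\oplus(\chi\otimes P).
\]
If $\sigma$ is a translation, $P$ has age at least $\frac{l-1}{2}\geq1$. So $\chi$ has order $l\in\{3,4,6\}$.

Assume that $D_A$ contains an orbit of even length, so that $V_A\supset\chi^2\oplus(-\chi)$. For $l=6$ this has age $1$. For $l=4$ it has age at least $\frac34$, so no node is moved and the orbit forms a node of $A$. But then $D_A$ contains a second orbit, $\chi$ also occurs in $V_A$, and $a>1$.

Hence all points of $D_A$ are fixed, and $V_A$ is the sum of $\chi^2$ and $\deg D_A-1$ copies of $\chi$. If $\deg D_A=1$ we are in case (I). Otherwise $l\neq6$, since there are two fixed points, and $l\neq3$, since $a<1$. This is case (II).
\end{proof}

\begin{prop}\label{RT}
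If $X$ is singular, then at least one of the following holds:
\begin{enumerate}[\rm(1)]
\item\label{rt1} $a+\frac13\delta_E+\frac{11}3\ds_E\geq1$.
\item\label{rt2} The curve $X$ has at most two nodes, none of them separating, and $a<1\leq a+\delta'_E+\frac12\delta''_E$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $a<1$. Suppose first that there is a component of type (I). The adjacent component is not of type (I), since $g>2$, nor of type (II), since $a<1$. So $\sigma^2$ is the identity on it. By \eqref{eq:length}, the node between the two has length at least $\frac16$, and \eqref{rt1} follows from $\frac13+4\cdot\frac16=1$.

Otherwise $\sigma$ has order $l\in\{1,2,4\}$ on $X$, and every node has length at least $1/l$. If some node is separating, \eqref{rt1} holds. If not, we claim that $a\geq1-1/l$. Indeed, for $l=4$ there is a component of type (II). For $l=2$, the age is a multiple of $\frac12$, and it is positive by Lemma~\ref{trace}. The claim gives \eqref{rt1} when there are at least three nodes, and \eqref{rt2} when there are two.

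Finally, let $X$ be irreducible with one node. Then $l=1$ by Lemma~\ref{trace}, and \eqref{rt2} holds unless the node is exceptional of length $1$. Suppose that its length is $1$. Then the stable model descends to a regular surface over $k[[z^r]]$. The class of $\theta$ is rational over $k((z^r))$ by uniqueness, and this field has trivial Brauer group, so $\theta$ has a non-zero section $s$ defined over it. On the regular surface, $\dv(s^2)$ is twice a Cartier divisor plus a multiple of the fiber. Its multiplicities along the chain in $\cX$ therefore all have the same parity, and the node is not exceptional.
\end{proof}

\section{Genus at least 13}\label{sec:13}

We first express the canonical class of $Y$ in terms of the classes on $B$.

\begin{prop}\label{canonical}
There are rational numbers $j_E$, almost all equal to $1$, such that
\[
\pi^*K_Y\sim13\lambda-\delta+u+\textstyle\sum_E(j_E-1)\,r_EE.
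\]
For every $E$ they satisfy:
\begin{enumerate}[\rm(1)]
\item\label{c1} $j_E\geq\max(a-1,0)-\mu_A$ for every component $A$ of $X$.
\item\label{c2} $j_E\geq a-\mu_A$ for every fixed component $A$.
\item\label{c3} $j_E\geq1-\mu_X$ if $X$ is smooth and $\sigma$ acts trivially on it.
\end{enumerate}
\end{prop}
\begin{proof}
The bundle $\Lambda=f_*\omega_f^2$ is the pullback of the logarithmic cotangent bundle of $\ocM_g$, and $c_1(\Lambda)=13\lambda-\delta$. At the generic point of $B$, the codifferential $\rho:\Lambda\to\pi^*\Omega^1_Y$ is surjective. By Theorem~\ref{known}, the Wronskian identifies its kernel with $\det\cU$. This gives an isomorphism between the generic fibers of $\det\Lambda\otimes(\det\cU)^{-1}$ and $\pi^*K_Y$. We define $j_E-1$ to be its normalized order along $E$. In other words, $j_E$ is its order with respect to $\pi^*(K_Y+\pi(E))$.

At the generic point of $E$, the map $\rho$ is regular and $\sigma$-equivariant with values in
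\[
\Omega^1_B(\log E)=\pi^*\Omega_Y^1(\log\pi(E)),
\]
and the latter module has an invariant basis. Choose a basis $e_1,\dots,e_{3g-3}$ of $\Lambda$ there such that $\sigma e_l=e^{2\pi i\alpha_l}e_l$ with $0\leq\alpha_l<1$. Then $\sum\alpha_l=a$. By equivariance, $\rho(e_l)$ has order at least $\alpha_l$.

Write $w=\sum c_le_l$. For any $l$ with $c_l\neq0$, our isomorphism sends the natural generator to $\pm c_l^{-1}\bigwedge_{m\neq l}\rho(e_m)$. Consequently
\begin{equation}\label{eq:j}
j_E\geq a-\alpha_l-v(c_l).
\end{equation}
Let $v_A$ be the normalized order along a component $A$. There is an index $l$ such that $v(c_l)+v_A(e_l)\leq v_A(w)=\mu_A$. Since $v_A(e_l)\geq0$ and $a-\alpha_l\geq\max(a-1,0)$, we obtain \eqref{c1}. If $A$ is fixed, then $\sigma$ acts trivially on its function field and on its differentials. Hence $v_A(e_l)\geq\alpha_l$, and \eqref{eq:j} gives \eqref{c2}.

In the situation of \eqref{c3}, the $\rho(e_m)$ are invariant $1$-forms without poles, so they come from regular forms on $Y$. Their wedge product then has order at least $1$ with respect to $\pi^*(K_Y+\pi(E))$.
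\end{proof}

From now on we put
\[
c=\frac9{g-5}.
\]
The next statement replaces the extension theorem for pluricanonical forms.

\begin{prop}\label{key}
For every prime divisor $E\subset B$,
\[
\gamma_E:=j_E+c\,\cB_E+\delta'_E+\tfrac12\delta''_E+\tfrac{11}3\ds_E\geq1.
\]
\end{prop}
\begin{proof}
Assume that $\gamma_E<1$, and write $b=\cB_E$. Since $g\geq13$, Proposition~\ref{wronskian}.\eqref{w1} gives $\min_A\mu_A\leq cb+\frac1{24}\delta''_E$. By Proposition~\ref{canonical}.\eqref{c3}, this rules out the case where $X$ is smooth and $\sigma$ acts trivially. By Proposition~\ref{canonical}.\eqref{c1}, it also yields
\begin{equation}\label{eq:two}
a+\tfrac{11}{24}\delta_E+\tfrac{11}3\ds_E<2.
\end{equation}

We claim that $X$ has a fixed component $A$ with $d_A\geq\frac25(g-5)$. Let $N$ be the number of nodes with both branches on fixed components, and let $T$ be the number of moving parts with $h_Z=n_Z=1$. Set
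\[
H=\textstyle\sum_Z(h_Z-1),\qquad M=\sum_Z(n_Z-1).
\]
By \eqref{eq:length}, each of the $N$ nodes has length at least $1$, and each of the $T$ elliptic tails is attached at a separating node of length at least $\frac16$. So each of them contributes more than $\frac25$ to the left hand side of \eqref{eq:two}. Using Lemma~\ref{trace}, we get
\[
N+T+H+M\leq4.
\]
In particular $X$ is not itself a moving part. Hence $X$ is singular, and $n_Z\geq1$ for all $Z$.

Put $J=N+M\leq 4$. Since $X$ is connected, it has at most $J+1$ fixed components. The degree of $\omega_X$ on a moving part is $2h_Z-2+n_Z$. This equals $1$ for the elliptic tails, and is at most $3(h_Z-1)+2(n_Z-1)$ otherwise. The moving parts therefore have total degree at most $3H+2M+T\leq12-J$. It follows that some fixed component $A$ satisfies
\[
d_A\geq\frac{2g-14+J}{J+1}\geq\frac{2g-10}5,
\]
which proves the claim.

For this component we have $d_A\geq4$ and $3/d_A\leq c$, so Proposition~\ref{wronskian}.\eqref{w2} gives $\mu_A\leq cb+\frac18\delta''_E$. By Proposition~\ref{canonical}.\eqref{c2},
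\[
1>\gamma_E\geq a+\tfrac38\delta_E+\tfrac{11}3\ds_E.
\]
We are thus in case \eqref{rt2} of Proposition~\ref{RT}. The curve $X$ is either irreducible with at most two nodes, or the union of two smooth curves meeting twice. It has no rational component, and it has a component $A'$ with $g_{A'}\geq\frac{g-1}2$. Since $a<1$, Lemma~\ref{trace} shows that $A'$ is fixed. Proposition~\ref{wronskian}.\eqref{w3} now gives $\mu_{A'}\leq\frac4{g-3}b\leq cb$, and so
\[
\gamma_E\geq a+\delta'_E+\tfrac12\delta''_E\geq1.
\]
This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Note that $c(g-1)=9+4c$. By \eqref{eq:B} and Lemma~\ref{u},
\begin{align*}
13\lambda-\delta+u-c\,\cB&\sim(13-3c)\lambda-\big(1-\tfrac c4\big)\delta'-\big(1-\tfrac c2\big)\delta''-(8+4c)u\\
&\succeq(11-4c)\lambda-\tfrac{3-c}2\,\delta+\delta'+\tfrac12\delta''.
\end{align*}
Lemma~\ref{slope} gives $\frac{48}7\lambda-\delta\succeq4\ds$ on $B$. Since $c\leq\frac98$, we have $4\cdot\frac{3-c}2\geq\frac{11}3$ and
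\[
\varepsilon:=11-4c-\frac{48}7\cdot\frac{3-c}2=\frac{5-4c}7>0.
\]
Propositions~\ref{canonical} and~\ref{key} then give
\[
\pi^*K_Y\succeq\varepsilon\lambda+\textstyle\sum_E(\gamma_E-1)\,r_EE\succeq\varepsilon\lambda.
\]
The class $\lambda$ comes from $Y$, where it is big by the Torelli theorem. Pushing forward by $\pi$, we conclude that $K_Y$ is big.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
A point of the even component is a pair $(C,2D)$, where $\cO_C(D)$ is an even effective theta-characteristic. By Theorem~\ref{known}, the forgetful map to $\cT_g$ is dominant, and its general fiber is an open subset of the pencil $|\theta|$. Since $\cT_g$ is not uniruled, this is the maximal rationally connected fibration.
\end{proof}

\section{Genus 10 and 11 and K3 surfaces}\label{sec:K3}

Let $\cN\subset\ocM_{11}$ be the irreducible variety of one-nodal curves whose normalization lies in $\cT_{10}$.

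\begin{lem}\label{onK3}
A general curve $\Gamma$ of $\cT_{11}$, or of $\cN$, lies on a K3 surface $S$ in such a way that the moduli map $|\cO_S(\Gamma)|\dashrightarrow\ocM_{11}$ is unramified at $\Gamma$.
\end{lem}
\begin{proof}
Let $(S,L)$ be a very general polarized K3 surface of genus $11$. All curves $\Gamma\in|L|$ are integral. The pairs $(S,\Gamma)$ depend on $30$ moduli and dominate $\cM_{11}$ by \cite{mm}. This implies $H^1(T_S\otimes L^{-1})=H^2(T_S\otimes L^{-1})=0$, see \cite[\S5]{be}. First order deformations of $(S,\Gamma)$ and of $\Gamma$ are computed by the complexes $T_S\to L|_\Gamma$ and $T_S|_\Gamma\to L|_\Gamma$, and both deformation spaces are smooth. Hence the map forgetting $S$ is \'etale at \emph{every} $\Gamma\in|L|$. It is therefore enough to find members of $|L|$ that are limits of curves of $\cT_{11}$ and of $\cN$.

A Lefschetz pencil in $|L|$ has $\lambda=12$, $\delta_0=84$ and $\delta_i=0$ for $i>0$. By Theorem~\ref{known} it meets $\ocT_{11}$.

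By \'etaleness, the singular members of $|L|$ have one node, two nodes or one cusp, outside a subset of codimension $3$ in $|L|$. So only these types occur in a general pencil of curves singular at a general point $p\in S$. On the blow-up at $p$, this pencil gives a family of irreducible stable curves of genus $10$ with $\lambda=11$ and $\delta_0=77$. Some member lies in $\ocT_{10}$. The corresponding curve on $S$ is obtained from it by pinching a subscheme of length $2$ of its smooth locus, and so is a limit of curves of $\cN$.
\end{proof}

We now move the theta-null inside the linear system. Let $\Gamma\subset S$ be as in Lemma~\ref{onK3}, with normalization $\nu:C\to\Gamma$, and put $L=\cO_S(\Gamma)$ and $U=H^0(C,\theta)$. By generality, $U$ generates $\nu_*\theta$. As in \cite{la}, define a vector bundle $F$ of rank $2$ and determinant $L$ by
\[
0\to F^\vee\to U\otimes\cO_S\to\nu_*\theta\to0.
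\]
Since $\mathcal Ext^1(\nu_*\theta,\cO_S)\cong\nu_*\theta$, the dual sequence reads
\[
0\to U^\vee\otimes\cO_S\to F\to\nu_*\theta\to0.
\]
So $F$ is generated by the $4$-dimensional space $V=H^0(S,F)$, which contains $W_0=U^\vee$ with quotient $U$. For a plane $W\subset V$ close to $W_0$, the map $W\otimes\cO_S\to F$ degenerates along a curve $\Gamma_W\in|L|$. Its cokernel $\theta_W$ is a torsion-free sheaf of rank one on $\Gamma_W$, with $h^0(\theta_W)=2$.

\begin{lem}\label{lagrangian}
There is a symplectic form on $V$ with the following properties:
\begin{enumerate}[\rm(1)]
\item The plane $W_0$ and the planes $W_p=\ker(V\to F_p)$, for $p\in S$, are Lagrangian.
\item If $W$ is Lagrangian and close to $W_0$, then $\theta_W\cong\mathcal Hom(\theta_W,\omega_{\Gamma_W})$.
\end{enumerate}
\end{lem}
\begin{proof}
On $C$, the sections in $W_0$ generate a subsheaf of $\nu^*F$ isomorphic to $\theta$, and this identifies $W_0$ with $U$. The wedge product $W_0\otimes V/W_0\to H^0(L|_\Gamma)$ becomes the multiplication of sections of $\theta$, so its kernel is $\bigwedge^2U$. The equation of $\Gamma$ spans the image of $\bigwedge^2W_0$ in $H^0(L)$. Hence a generator of $\bigwedge^2U$ lifts to an element $\varpi\in W_0\wedge V$ in the kernel of $\bigwedge^2V\to H^0(L)$. It has rank $4$, so it defines a symplectic form. A plane $W$ is Lagrangian if and only if $\varpi$ vanishes in $\bigwedge^2(V/W)$. This proves (1).

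By (1), the form identifies the kernel of $V\otimes\cO_S\to F$ with $F^\vee$. If $W$ is Lagrangian, it also identifies $V/W$ with $W^\vee$. Thus $\theta_W$ is also the cokernel of the transposed map $F^\vee\to W^\vee\otimes\cO_S$, which is $\mathcal Ext^1(\theta_W,\cO_S)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Gamma\in\cT_{11}$ be general. The Lagrangian planes of $V$ form a smooth quadric threefold. By Lemma~\ref{lagrangian}, $W\mapsto\Gamma_W$ is a rational map from this quadric to $\cT_{11}$, sending $W_0$ to $\Gamma$. It is not constant as a map to $|L|$, because the wedge product $W_0\otimes V/W_0\to H^0(L|_\Gamma)$ is non-zero. By Lemma~\ref{onK3} it is not constant in moduli either, so $\cT_{11}$ is uniruled.

Now let $\Gamma\in\cN$ be general, with node $p_0$. Then $W_0=W_{p_0}$. For $p\in S$ close to $p_0$, the curve $\Gamma_{W_p}$ has a node at $p$ and no other singularity, and $\theta_{W_p}$ is not locally free at $p$. By Lemma~\ref{lagrangian}, this sheaf is the direct image of a theta-characteristic with two sections on the normalization. We obtain a generically finite rational map from $S$ to $\cN$ whose image passes through $\Gamma$. Therefore $\cN$ is not of general type.

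On the other hand, $\cN$ is birationally fibered over $\cT_{10}$ with fibers $C^{(2)}$. These surfaces are of general type, and they have maximal variation since they determine $JC$. Let $q:\widetilde\cN\to \widetilde\cT$ be a smooth projective model of this fibration. We choose it so that the divisors whose image has codimension at least $2$ are exceptional over a smooth model of $\cN$ \cite[Lemma~7.3]{vi}. By Koll\'ar's theorem \cite{ko}, $q_*\omega_{q}^m$ is big for some $m>0$. Hence $K_{\widetilde\cN}+D\succeq q^*(K_{\widetilde\cT}+A)$ for some ample $\bQ$-divisor $A$ and some effective exceptional divisor $D$.

If $\cT_{10}$ were not uniruled, then $K_{\widetilde\cT}$ would be pseudo-effective by \cite{bdpp}, and $K_{\widetilde\cT}+A$ would be big. As $K_{\widetilde\cN}$ is big on the general fiber, $\cN$ would be of general type. This is a contradiction.
\end{proof}

The remaining genus lies just beyond both arguments. A general curve of genus $12$ does not lie on a K3 surface. On the other side, the class computation in the proof of Theorem~\ref{A} would require an effective divisor on $\ocM_{12}$ of slope less than $41/6$, whereas the one constructed in \cite{fv2} has slope $4415/642$.

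\begin{quest}
Is $\cT_{12}$ uniruled?
\end{quest}

\end{document}
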